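\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\newtheorem{corABC}[thmABC]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\dg}{\dagger}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
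\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rad}{rad}

\title[Canonical forms over finite rings]{Polynomial-time canonical
forms for similarity and congruence of matrices over finite rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a canonical form for the similarity of $n\times n$
matrices over $\Z/p^k\Z$, for all $n$, $k$ and all primes~$p$. It can
be computed in expected time polynomial in $n$, $k$ and $\log p$, and
deterministically in time polynomial in $n$, $k$ and~$p$. The forms
for different $k$ can be made compatible, and then define a continuous
canonical form over~$\Z_p$. The method applies to simultaneous
similarity over every finite ring, and to finite modules.

We prove the same for the simultaneous congruence of bilinear and
quadratic forms over finite commutative rings, with no restriction at
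the prime~$2$. In particular, the equivalence of systems of quadratic
polynomials over finite fields of characteristic $2$ is decidable in
deterministic polynomial time.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and discussion of main results}

Let a group $G$ act on a set $X$. A \emph{canonical form} for the
action is a map $X\to X$ which is constant on orbits and sends every
point into its own orbit. The model example is the rational normal
form of a matrix over a field. If $X$ is finite, canonical forms exist
trivially, and the problem is to find one that can be evaluated. We
say that an algorithm \emph{canonises} the action if, given $x\in X$,
it returns $g\in G$ such that $g\cdot x$ depends only on the orbit
of~$x$. Such an algorithm decides whether two points are equivalent.
No general converse is known; see \cite{FG}.

The groups in this paper are unit groups of finite rings and certain
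subgroups of these. Adapting a term of R\'onyai \cite{Ro}, we call an
algorithm an \emph{f-algorithm} if it is deterministic and runs in
polynomial time, provided that it is told the prime divisors of the
orders of the rings and modules in its input, and may consult an
oracle for factoring univariate polynomials over finite fields. By the
work of Berlekamp \cite{Ber}, every f-algorithm yields
\begin{itemize}
\item[$\circ$] a Las Vegas algorithm with polynomial expected running
time, whose output does not depend on its random choices, and
\item[$\circ$] a deterministic algorithm, without oracle, whose running
time is polynomial in the size of the input and in the largest prime
involved.
\end{itemize}

\subsection{Similarity over residue rings}
The problem of finding normal forms for matrices over $\Z/p^k\Z$ under
similarity goes back at least to Davis \cite{Da}. Nechaev \cite{Ne}
treated $3\times3$ matrices for $k=2$. For arbitrary $k$, the classes
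of size $n\le3$ were described in \cite{APOV}, and an irredundant list
for $n=3$ was given in \cite{AKOV}. For $k=2$ there are further results
in \cite{JP}, a solution for $n\le4$ in \cite{PSS}, and recent work on
$n=5$ in \cite{MSV}. One cannot expect such lists in general: as
Nagornyi \cite{Na} observed, the problem for $k=2$ already contains the
simultaneous similarity of pairs of matrices over~$\F_p$.

Over fields, this last problem has an algorithmic solution.
Belitskii's reduction \cite{Bel,Se} produces canonical forms over
algebraically closed fields. Qiao and Sun \cite{QS} obtained canonical
forms for tuples of matrices over finite fields in randomised
polynomial time. Their theorem also bears on $\F_q[t]/(t^k)$, because
multiplication by $t$ can be treated as one more matrix. This device
is not available for $\Z/p^k\Z$. Over such rings similarity can be
\emph{tested} in polynomial time, by Cioc\u{a}nea-Teodorescu's
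extension \cite{CT} of \cite{CIK,BL}. To our knowledge, no
polynomial-time canonical form was known even for a single matrix over
$\Z/4\Z$. Our first main result provides one.

\begin{thmABC}\label{thm:A}
There are f-algorithms which canonise the following actions.
\begin{enumerate}
\item The action of $\GL_n(\Lambda)$ on $\Mat_n(\Lambda)^r$ by
simultaneous conjugation, where $\Lambda$ is a finite ring. The running
time is polynomial in $n$, $r$ and $\log|\Lambda|$.
\item The actions of $\Aut(M)$ on $r$-tuples of endomorphisms and on
$r$-tuples of subgroups of a finite abelian group $M$. The running time
is polynomial in $r$ and $\log|M|$.
\end{enumerate}
\end{thmABC}

Part (2) gives canonical forms for the finite modules over any finitely
generated ring. It also covers Birkhoff's problem \cite{Bi} of
classifying subgroups of finite abelian groups up to automorphisms. By
applying the method one $p$-adic digit at a time, we obtain results in
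characteristic~$0$.

\begin{corABC}\label{cor:B}
Let $n,r\in\N$.
\begin{enumerate}
\item For each prime $p$ there is a canonical form $\kappa$ for the
action of $\GL_n(\Z_p)$ on $\Mat_n(\Z_p)^r$ such that, for all
$k\in\N$,
\[
\kappa(A)\equiv\kappa(B)\bmod p^k
\quad\text{if and only if}\quad
\text{$A$ and $B$ are similar modulo $p^k$.}
\]
An f-algorithm computes $\kappa(A)\bmod p^k$ from $A\bmod p^k$.
\item Given an oracle for factoring integers, an f-algorithm assigns to
each $A\in\Mat_n(\Z)$ a finite symbol, such that two matrices have the
same symbol if and only if they are similar modulo every positive
integer.
\end{enumerate}
\end{corABC}

\subsection{Systems of bilinear and quadratic forms}
Let $\Lambda$ be a finite commutative ring with an automorphism of
order at most~$2$. By a \emph{system of forms} on $\Lambda^n$ we mean a
finite tuple of linear, bilinear, sesquilinear and quadratic forms. No
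symmetry or non-degeneracy is assumed. Deciding the equivalence of
tuples of quadratic polynomials over a finite field is Patarin's
problem of isomorphism of polynomials with one secret \cite{Pa}.
Ivanyos and Qiao \cite{IQ} solved the equivalence problem for tuples of
quadratic forms, and of symmetric or alternating bilinear forms, in
randomised polynomial time over fields of odd order. They left
characteristic $2$ open. Our second main result gives canonical forms,
holds over rings, and includes the prime~$2$.

\begin{thmABC}\label{thm:C}
Let $\Lambda$ be as above. There are f-algorithms which canonise
\begin{enumerate}
\item the action of $\GL_n(\Lambda)$ on systems of forms on
$\Lambda^n$, and
\item the action by conjugation on $\Mat_n(\Lambda)^r$ of the isometry
group of any given system of forms, for instance an orthogonal,
symplectic or unitary group.
\end{enumerate}
\end{thmABC}

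\begin{corABC}\label{cor:D}
Over $\F_{2^k}$ and over $\Z/2^k\Z$, with $k$ part of the input, one can
decide in deterministic polynomial time whether two tuples of bilinear
forms are simultaneously congruent, and whether two tuples of
polynomials of degree at most $2$ differ by an invertible affine
substitution. If so, one also finds a transformation.
\end{corABC}

\begin{remark}
In Theorem~\ref{thm:C}, knowledge of the prime divisors of $|\Lambda|$
is necessary, by Rabin's argument. Suppose that $m$ has two distinct
odd prime divisors, and that $a\mapsto g(a)$ canonises $1\times1$ forms
over $\Z/m\Z$. For a random unit $x$, the element $y=g(1)/g(x^2)$ is a
square root of $x^2$ which depends only on $x^2$. Hence $\gcd(x-y,m)$
is a non-trivial factor of $m$ with probability at least~$1/2$.
\end{remark}

\subsection{Bimodules and form modules}
The results above are special cases of two theorems about an arbitrary
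finite ring $R$. The second concerns \emph{form modules}. These are
abelian groups $Q$ on which $R$ acts multiplicatively, $q\mapsto q[a]$,
in a way that is quadratic in $a$; see Definition~\ref{def:form}.

\begin{thmABC}\label{thm:E}
There is an f-algorithm which, given a finite ring $R$ and a finite
$R$-bimodule $W$, canonises the action $w\mapsto uwu^{-1}$ of
$R^\times$ on~$W$.
\end{thmABC}

\begin{thmABC}\label{thm:F}
There is an f-algorithm which, given a finite ring $R$ and a form
module $Q$ over $R$, canonises the action $q\mapsto q[u]$ of $R^\times$
on~$Q$.
\end{thmABC}

The outer structure of the proof of Theorem~\ref{thm:E} is that of
Belitskii's reduction. One normalises $w$ layer by layer, and the ring
centralising the finished layers acts on the next one. For the $p$-adic
layers of a matrix, centralisers control the lifts of a similarity
class in this way in \cite{JP,PSS,AKOV}. The difficulty is that the
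simple quotients of the successive rings are matrix rings over varying
finite fields. The orbit problem on a single layer can then be wild,
and repeated passage to splitting fields may lead to extensions of
superpolynomial degree. We do not solve the orbit problem on a layer.
We only extract from it an equivariant reduction to some proper subring
(Proposition~\ref{pro:reduction}). This suffices, because chains of
subrings are short.

The proof of Theorem~\ref{thm:F} begins, as do \cite{QSS,BW,IQ}, by
passing to an adjoint algebra. The usual next step, lifting modulo the
radical, fails at the prime~$2$. We replace it by a descent through
non-unital subrings, which resembles the construction of smooth models
of dyadic orthogonal groups in \cite{Cho}. Whenever this descent stops,
a version of Witt's theorem holds and allows it to be restarted.

\subsection{Outlook}
Our canonical forms are defined by algorithms, and we do not claim a
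closed description of the set of representatives. We do not know
whether the factoring oracle can be removed from Theorem~\ref{thm:E};
the isomorphism test in \cite{CT} needs none. An extension of
Theorem~\ref{thm:F} to actions of degree three would put tensor
isomorphism, and with it graph isomorphism, into polynomial time;
see~\cite{GQ}.

\subsection{Notation and organisation}
Rings have an identity, which their subrings share. A \emph{rng} is a
ring that need not have an identity. We write $\rad$ for the Jacobson
radical and $[s,w]=sw-ws$. Without a subscript, $\Hom$ and $\End$ refer
to additive maps. We use freely that units lift along surjections of
finite rings, and that a unit of a finite ring which lies in a subring
is a unit of that subring.

Section~\ref{sec:prelim} collects the subroutines.
Sections~\ref{sec:red} and~\ref{sec:bimod} prove Theorem~\ref{thm:E},
and Section~\ref{sec:forms} proves Theorem~\ref{thm:F}. The remaining
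results are deduced in Section~\ref{sec:appl}.

\section{Algorithmic preliminaries}\label{sec:prelim}

\subsection{Encodings and fixed choices}
A finite abelian group is given as $\Z/d_1\Z\times\dots\times\Z/d_s\Z$.
Multiplications, actions and homomorphisms are given on the standard
generators. A subgroup is stored as the Hermite normal form of its
preimage in $\Z^s$, and a coset by the representative that is reduced
with respect to this form. These encodings depend only on the subgroup
or coset, and their size is polynomial in that of the ambient group.
Sums, intersections, kernels, subquotients, groups of homomorphisms and
solutions of linear equations are computable in deterministic
polynomial time; see \cite{KB,CT}.

The factoring oracle returns the sorted list of monic irreducible
factors, so the output of an f-algorithm is a function of its input. To
\emph{fix} an object \emph{in terms of} certain data means to compute
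it by an f-algorithm which receives only these data and the ambient
rings and modules. An object fixed in terms of invariants of an orbit
is again an invariant of the orbit.

\subsection{Subroutines}
We use the following result on the structure of finite algebras.

\begin{thm}[R\'onyai \cite{Ro}]\label{thm:ronyai}
There is an f-algorithm which, given a finite $\F_p$-algebra $S$,
computes $\rad S$ and an isomorphism
$S/\rad S\to\prod_i\Mat_{a_i}(K_i)$, where the $K_i$ are finite fields.
\end{thm}

The theorem extends to every finite ring $S$, because
$\bigcap_p pS$, taken over the primes dividing $|S|$, is a nilpotent
ideal with quotient $\prod_pS/pS$. A generator of each $K_i$ over its
prime field can be found in deterministic polynomial time \cite{Le}.

For a finite field $F$ of odd order we fix a non-square $\nu_F$, by
starting from $-1$ and extracting square roots for as long as possible.
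For $F$ of even order we put $\nu_F=1$.

\begin{lem}\label{lem:quadric}
Let $\varphi$ be a quadratic form on a finite-dimensional $F$-vector
space $Y$, whose polar form has radical $Y_0\ne Y$. Then
$\varphi(Y\smallsetminus Y_0)$ contains a member of the list
$0,1,\nu_F$. An f-algorithm finds the first such member, together with
a preimage in $Y\smallsetminus Y_0$.
\end{lem}

\begin{proof}
If $\varphi(y_0)\ne0$ for some $y_0\in Y_0$, then $F$ has
characteristic $2$, and for any $y\notin Y_0$ we can solve
$\varphi(y+\lambda y_0)=\varphi(y)+\lambda^2\varphi(y_0)=0$. Otherwise
we pass to $Y/Y_0$ and assume that $Y_0=0$. If $\dim Y=1$, we extract a
square root.

If $\dim Y\ge2$, choose a non-degenerate plane $\Pi$. By factoring
$\varphi|_\Pi$ we either find a non-trivial zero, or identify
$\varphi|_\Pi$ with a multiple of the norm form of a quadratic
extension $E$ of $F$. Consider the second case. Every element of $F$ is
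a square, or a square times the norm of $\nu_E$. Hence we can solve
$\varphi(y')=\beta$ in $\Pi$ for every $\beta\in F$. If $Y=\Pi$, the
answer is $1$. If not, take $0\ne y\in\Pi^\perp$ and
$\beta=-\varphi(y)$. Then $y+y'$ is a non-trivial zero.
\end{proof}

\section{Reductions over semisimple rings}\label{sec:red}

In this section we show that a non-central additive map between simple
modules of a semisimple ring singles out a proper subring.

\begin{defn}
Let $A$ be a finite ring, and let $A^\times$ act on a set $Z$. A
\emph{reduction} on $Z$ is an f-algorithm which assigns to each $z\in
Z$ a proper subring $T(z)$ of $A$ and a unit $g(z)\in A^\times$ such
that
\begin{equation}\label{equ:red}
T(uz)=T(z)\quad\text{and}\quad g(uz)\,u\,g(z)^{-1}\in T(z)
\qquad\text{for all $u\in A^\times$.}
\end{equation}
\end{defn}

Three rules follow directly from the definition.
\begin{enumerate}
\item[(R1)] Reductions can be pulled back along equivariant maps, and
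combined along partitions into boundedly many invariant subsets,
provided that the maps and partitions are computed by f-algorithms.
\item[(R2)] If $A=A_1\times A_2$ acts through $A_1$, then a reduction
$(T,g)$ for $A_1$ gives the reduction $(T\times A_2,(g,1))$ for~$A$.
\item[(R3)] Suppose that $z\mapsto g(z)$ canonises the action, and that
we can fix, in terms of $g(z)z$, a proper subring $T(z)$ containing the
stabiliser of $g(z)z$. Then $(T,g)$ is a reduction.
\end{enumerate}

\begin{lem}\label{lem:three}
Let $K=\F_p(\theta)$ be a finite field, where $\theta\ne0$. Let
$X=K^a$ and $A=\End_K(X)$. There are reductions on
\begin{enumerate}
\item the set of $K$-subspaces of $X$ other than $0$ and $X$;
\item the set $\End(X)\smallsetminus K$, under conjugation;
\item the set of subgroups of $X$ other than $0$ and $X$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Move the subspace to the span of an initial segment of the standard
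basis. Then apply (R3) to the ring of block triangular matrices
preserving this span.

(2) Let $f\in\End(X)\smallsetminus K$, and let $B$ be the subring of
$\End(X)$ generated by $\theta$ and $f$. If $\rad B\ne0$, then
$(\rad B)X$ is a non-zero proper $K$-subspace which depends
equivariantly on $f$, and (1) applies.

Suppose that $B$ is semisimple. We build an $\F_p$-basis of $B$ as
follows. Start with the list $(1)$. Run through the list, multiply each
member on the left first by $\theta$ and then by $f$, and append a
product whenever it is not in the span of the current list. Conjugating
$f$ by $u\in A^\times$ conjugates the resulting basis by $u$. Thus the
structure constants of $B$ and the coordinates of $\theta$ and $f$ are
invariants of the orbit of $f$. They define an algebra $B_0$ with
elements $\theta_0,f_0$. The space $X$ becomes a $B_0$-module $X_f$,
whose isomorphism class is also an invariant.

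In terms of $B_0$, fix an isomorphism
$B_0\cong\prod_t\Mat_{d_t}(L_t)$. Let $m_t$ be the $L_t$-dimension of
$E^{(t)}_{11}X_f$, where $E^{(t)}_{11}$ is the first matrix unit of the
$t$th factor. The $m_t$ are invariants, and bases of these spaces give
a $B_0$-isomorphism
\[
\alpha\colon X_f\longrightarrow X_0=\bigoplus\nolimits_t
(L_t^{d_t})^{m_t}.
\]
Via $\theta_0$, the module $X_0$ is a $K$-vector space of dimension
$a$. In terms of $B_0$, $\theta_0$ and the $m_t$, fix a $K$-isomorphism
$\beta\colon X_0\to X$. Then $g=\beta\alpha$ lies in $A^\times$, and
$gfg^{-1}=\beta f_0\beta^{-1}$ is an invariant. Its centraliser in $A$
is a proper subring, because the centraliser of $A$ in $\End(X)$
is~$K$. Now apply (R3).

(3) Let $0\ne U\ne X$. Let $j\ge1$ be maximal such that the sum
$Y=U+\theta U+\dots+\theta^{j-1}U$ is direct. Then
\[
U'=\{x\in U\mid\theta^jx\in Y\}
\]
is non-zero and depends equivariantly on $U$. If $U'\ne U$, replace $U$
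by $U'$ and start again. After at most $\dim_{\F_p}X$ rounds we have
$U'=U$, so that $Y$ is a non-zero $K$-subspace. If $Y\ne X$, then (1)
applies. If $Y=X$, then the projection onto $U$ along
$\theta U+\dots+\theta^{j-1}U$ is an idempotent other than $0$ and $1$.
It therefore lies outside $K$, and (2) applies.
\end{proof}

Now let $A=\prod_i\End_{K_i}(X_i)$, where $X_i=K_i^{a_i}$, and let
$\theta_i\neq0$ generate $K_i$ over its prime field. Each group
$H_{ij}=\Hom(X_j,X_i)$ is an $A$-bimodule. Call $f\in H_{ij}$
\emph{central} if $[A,f]=0$. For $i=j$ this means that $f\in K_i$, and
for $i\ne j$ it means that $f=0$.

\begin{prop}\label{pro:reduction}
There is a reduction on the set of non-central elements of $H_{ij}$,
under conjugation by~$A^\times$.
\end{prop}

\begin{proof}
We use (R1) and (R2) throughout. For $i=j$ the claim is
Lemma~\ref{lem:three}(2). Let $i\ne j$ and $f\ne0$. If $f$ is not
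bijective, apply Lemma~\ref{lem:three}(3) to its kernel, or to its
image if the kernel is zero. If $f$ is bijective and
$f\theta_jf^{-1}\notin K_i$, or else $f^{-1}\theta_if\notin K_j$, apply
Lemma~\ref{lem:three}(2) to this endomorphism.

In the remaining case $k\mapsto fkf^{-1}$ is an isomorphism
$\sigma\colon K_j\to K_i$, which is an invariant of the orbit of $f$,
and $a_i=a_j$. Let $f_\sigma\colon X_j\to X_i$ apply $\sigma$ to every
coordinate. Then $f_\sigma f^{-1}$ is $K_i$-linear, and provides a unit
of $A$ which moves $f$ to $f_\sigma$. The centraliser of $f_\sigma$ in
$A$ is a proper subring, so (R3) applies.
\end{proof}

\section{Conjugation on bimodules}\label{sec:bimod}

Let $R$ be a finite ring and $W$ a finite $R$-bimodule.

\begin{defn}
A \emph{frame} is a triple $\Sigma=(S,V,c+V)$, where $S$ is a subring
of $R$, $V$ is an $S$-sub-bimodule of $W$, and $c+V$ is a coset with
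$[S,c]\subset V$. Its \emph{size} is $|S|\,|V|$.
\end{defn}

The group $S^\times$ preserves $c+V$, because for $u\in S^\times$ and
$w\in c+V$ we have
\begin{equation}\label{equ:affine}
uwu^{-1}-c=u(w-c)u^{-1}+[u,c]\,u^{-1}.
\end{equation}

\begin{prop}\label{pro:step}
There is an f-algorithm which, given a frame $\Sigma=(S,V,c+V)$ with
$V\ne0$ and an element $w\in c+V$, returns $g\in S^\times$ and a frame
$\Sigma'=(S',V',c'+V')$ of smaller size, such that
$gwg^{-1}\in c'+V'$. The frame $\Sigma'$ and the $(S')^\times$-orbit of
$gwg^{-1}$ depend only on $\Sigma$ and the $S^\times$-orbit of~$w$.
\end{prop}

\begin{proof}
Let $c$ be the reduced representative of its coset. In terms of
$\Sigma$, fix $J=\rad S$ and an identification of $S/J$ with
$A=\prod_i\End_{K_i}(X_i)$. Write $s\mapsto\bar s$ for the projection,
and put
\[
V_1=JV+VJ,\qquad V_2=V_1+[J,c].
\]
Both are sub-bimodules of $V$; for $V_2$ this follows from
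$[st,c]=s[t,c]+[s,c]t$. As $J$ is nilpotent, $V_1\ne V$.

\smallskip
\emph{Case 1: $V_2=V$.} Find $j\in J$ with $w-c+[j,c]\in V_1$, and put
$g=1+j$. By \eqref{equ:affine}, $gwg^{-1}\in c+V_1$. Set
\[
S'=\{s\in S\mid[s,c]\in V_1\},\qquad\Sigma'=(S',V_1,c+V_1).
\]
This frame depends only on $\Sigma$. Again by \eqref{equ:affine}, a
unit of $S$ which conjugates one element of $c+V_1$ to another lies in
$S'$. Hence the $S^\times$-orbit of $w$ meets $c+V_1$ in a single
$(S')^\times$-orbit.

\smallskip
\emph{Case 2: $V_2\ne V$.} The quotient $V/V_2$ is a non-zero module
over $A\otimes_\Z A^\op$. This ring is semisimple, because finite fields
are perfect, and it acts faithfully on $\bigoplus_{i,j}H_{ij}$. So we
can fix, in terms of $\Sigma$, a pair $(i,j)$ and a non-zero bimodule
homomorphism $\psi\colon V\to H_{ij}$ which vanishes on $V_2$.

The derivation $s\mapsto\psi([s,c])$ vanishes on $J$, and so factors
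through $A$. As $A$ is a product of separable algebras over prime
fields, it is inner. In terms of $\Sigma$, fix $f_0\in H_{ij}$ with
$\psi([s,c])=[\bar s,f_0]$ for all $s\in S$, and define
\[
f(w)=\psi(w-c)+f_0 .
\]
From \eqref{equ:affine} and the definition of $f_0$ we obtain
\begin{equation}\label{equ:equiv}
f(uwu^{-1})=\bar u f(w)\bar u^{-1},\qquad
\psi([s,w])=[\bar s,f(w)]\qquad(u\in S^\times,\ s\in S).
\end{equation}

Suppose that $f(w)$ is central, and put $V'=\ker\psi\ne V$. By
\eqref{equ:equiv} we have $[S,w]\subset V'$, and $w+V'$ contains the
whole orbit of $w$. We return $g=1$ and $\Sigma'=(S,V',w+V')$.

Suppose that $f(w)$ is not central. Proposition~\ref{pro:reduction},
applied to $f(w)$, gives a proper subring $T$ of $A$ and a unit
$\bar g\in A^\times$. Let $S'$ be the preimage of $T$, let
$g\in S^\times$ lift $\bar g$, and put $\Sigma'=(S',V,c+V)$. Consider a
second input $uwu^{-1}$, with $u\in S^\times$, and let $g_1$ be the
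unit returned for it. By \eqref{equ:red} and \eqref{equ:equiv}, it
leads to the same $S'$, and $g_1ug^{-1}\in(S')^\times$. This element
conjugates $gwg^{-1}$ to $g_1(uwu^{-1})g_1^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Start with the frame $(R,W,W)$. Apply Proposition~\ref{pro:step}
repeatedly, each time replacing $w$ by $gwg^{-1}$. Each step passes to
a proper subgroup of $S\times V$, so we reach $V=0$ after at most
$\log_2(|R|\,|W|)$ steps. All frames are encoded inside $R$ and $W$.
Hence the cost of a step is bounded by one polynomial in the size of
the original input. By induction, every frame depends only on the
$R^\times$-orbit of the original $w$. The coset of the last frame is a
single conjugate of $w$, and we return the product of the units used.
\end{proof}

We shall need a version without identities. For a finite rng $\fb$, let
$G(\fb)$ be the group of invertible elements of the monoid $1+\fb$. If
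$\fb$ is a subrng of a finite ring $C$, we identify $G(\fb)$ with
$C^\times\cap(1+\fb)$. In particular $G(C)=C^\times$.

\begin{cor}\label{cor:rng}
Let $\fa,\fb$ be finite rngs and $W$ a finite $\fa$-$\fb$-bimodule. An
f-algorithm canonises the action $w\mapsto uwv^{-1}$ of
$G(\fa)\times G(\fb)$ on~$W$.
\end{cor}

\begin{proof}
Let $m$ be the exponent of $\fa\times\fb\times W$, and adjoin an
identity to form the ring $R=\Z/m\Z\oplus(\fa\times\fb)$. Let
$(n,a,b)$ act on $W$ from the left as $n+a$ and from the right as
$n+b$. Then $R^\times=(\Z/m\Z)^\times\times G(\fa)\times G(\fb)$, and
the first factor acts trivially by conjugation. Apply
Theorem~\ref{thm:E}.
\end{proof}

\section{Form modules}\label{sec:forms}

In this section we prove Theorem~\ref{thm:F}. The following definition
is a version of the notion of a form parameter from hermitian
$K$-theory.

\begin{defn}\label{def:form}
Let $R$ be a finite ring. Let $P$ be a finite $R^\op$-$R$-bimodule,
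whose actions we write as $a^*xb$, so that $a^*b^*x=(ba)^*x$. Suppose
that $P$ carries an additive involution with $(a^*xb)^*=b^*x^*a$. A
\emph{form module} over $R$ is a finite abelian group $Q$, together
with such a $P$, additive maps $\rho\colon Q\to P$ and
$\tau\colon P\to Q$, and endomorphisms $q\mapsto q[a]$ of $Q$ for
$a\in R$, such that
\begin{gather*}
q[1]=q,\qquad q[a][b]=q[ab],\qquad
q[a+b]=q[a]+q[b]+\tau(a^*\rho(q)b),\\
\rho(q)^*=\rho(q),\qquad\rho(q[a])=a^*\rho(q)a,\\
\tau(x^*)=\tau(x),\qquad\tau(x)[a]=\tau(a^*xa),\qquad
\rho(\tau(x))=x+x^*.
\end{gather*}
An element $q\in Q$ is \emph{unimodular} if $a\mapsto\rho(q)a$ is a
bijection $R\to P$.
\end{defn}

The endomorphisms $[a]$ are given for additive generators $a$ of $R$.
The others are computed from the addition rule and its consequence
$q[na]=n\,q[a]+\binom n2\tau(a^*\rho(q)a)$. Direct sums of form modules
are form modules, and so are restrictions to subrings.

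\begin{exa}\label{exa:forms}
Let $R=\Mat_n(\Lambda)$, where $\Lambda$ is a finite commutative ring.
\begin{enumerate}
\item Linear forms: $Q$ is the module of row vectors, $q[a]=qa$, and
$P=0$.
\item Quadratic forms: $Q$ consists of the homogeneous quadratic
polynomials in a column $t$ of variables, and $q[a](t)=q(at)$. Here
$P=R$, the symbol $*$ is transposition, $\rho(q)$ is the matrix of the
polar form, and $\tau(x)=t^\tr xt$.
\item Bilinear or sesquilinear forms: let $\circ$ be the transpose or
the conjugate transpose. Take $Q=R$ with $q[a]=a^\circ qa$, and
$P=R\oplus R$ with $a^*(x,y)b=(a^\circ xb,a^\circ yb)$ and
$(x,y)^*=(y^\circ,x^\circ)$. Put $\rho(q)=(q,q^\circ)$ and
$\tau(x,y)=x+y^\circ$.
\end{enumerate}
\end{exa}

If $q$ has $p$-power order and $a\in R$ has additive order prime to
$p$, the addition rule gives $q[b+a]=q[b]$ for all $b\in R$. So the
problem splits over the primes, and we assume from now on that $R$, $P$
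and $Q$ are $p$-groups.

\subsection{Reduction to unimodular elements}

\begin{lem}\label{lem:unimod}
It suffices to prove Theorem~\ref{thm:F} for unimodular elements.
\end{lem}

\begin{proof}
Let $q\in Q$ and $x=\rho(q)$. Corollary~\ref{cor:rng} gives
$a,b\in R^\times$ such that $c=a^*xb$ is an invariant of the orbit
of~$q$. Define
\[
C=\{(y,z)\in R^\op\times R\mid y^*c=cz\},\qquad
P'=\{(s,s')\in R\times R\mid s^*c=c^*s'\}.
\]
Then $C$ is a ring. For $\gamma=(y,z)\in C$ and $\xi=(s,s')\in P'$, put
\[
\xi^*=(s',s),\qquad\xi\gamma=(ys,s'z),\qquad\gamma^*\xi=(sz,ys'),
\qquad\pi(\xi)=c^*s'\in P.
\]
These rules make $P'$ a $C^\op$-$C$-bimodule with involution, and we
have $\pi(\xi^*)=\pi(\xi)^*$ and $\pi(\xi\gamma)=\pi(\xi)z$. Hence
\[
Q'=\{(q',\xi)\in Q\times P'\mid\xi^*=\xi,\ \rho(q')=\pi(\xi)\}
\]
is a form module over $C$, with
\[
(q',\xi)[\gamma]=(q'[z],\gamma^*\xi\gamma),\qquad
\rho'(q',\xi)=\xi,\qquad\tau'(\xi)=(\tau(\pi(\xi)),\xi+\xi^*).
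\]
It is fixed in terms of~$c$.

Put $t=a^{-1}b$. Then $t^*c=b^*xb=c^*t$, so
$\hat q=(q[b],(t,t))$ lies in $Q'$. This element is unimodular: the map
$(y,z)\mapsto(yt,tz)$ from $C$ to $P'$ has the inverse
$(s,s')\mapsto(st^{-1},t^{-1}s')$.

Now replace $q$ by $q[u]$, with $u\in R^\times$, and let $a_1,b_1$ be
the resulting units. Put $y=(ua_1)^{-1}a$ and $z=b^{-1}ub_1$. From
$c=(ua_1)^*x\,ub_1$ we get $y^*c=cz$. Moreover $q[u][b_1]=q[b][z]$ and
$a_1^{-1}b_1=ytz$. Thus $\hat q$ is replaced by $\hat q[(y,z)]$, so its
$C^\times$-orbit is an invariant of the orbit of $q$. The first
component of a canonical form of $\hat q$ is therefore a canonical form
of~$q$. It is obtained as $q[bz']$ with an explicit $z'\in R^\times$.
\end{proof}

\subsection{Adapted and even subrngs}
For the rest of the section, $Q$ is a form module over a ring $C$, the
element $q\in Q$ is unimodular, and $h=\rho(q)$. Let $\fb$ be a subrng
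of $C$. An \emph{invariant} now means something which depends only on
$\fb$ and the $G(\fb)$-orbit of~$q$.

\begin{defn}
A \emph{descent step} for $(\fb,q)$ computes, by an f-algorithm, a
subrng $\fb'\subsetneq\fb$ and an element $g\in G(\fb)$ such that
$\fb'$ and the $G(\fb')$-orbit of $q[g]$ are invariants.

We call $\fb$ \emph{adapted} to $q$ if $h\fb=\fb^*h$. We call it
\emph{even} if, in addition, $q[b]\in\tau(h\fb)$ for all $b\in\fb$.
\end{defn}

We have $u\fb=\fb u=\fb$ for $u\in G(\fb)$. It follows that both
properties are invariants, and that $h\fb$ is an invariant when $\fb$
is adapted. In that case $b\mapsto q[b]$ is additive modulo
$\tau(h\fb)$, so evenness can be tested on generators.

\begin{lem}\label{lem:adapt}
If $\fb$ is not adapted, there is a descent step.
\end{lem}

\begin{proof}
Apply Corollary~\ref{cor:rng} to the $\fb^\op$-$\fb$-bimodule $P$. We
get $v,g\in G(\fb)$ such that $c=v^*hg$ is an invariant. Put
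\[
\fb'=\{b\in\fb\mid cb\in\fb^*c\}.
\]
This is a subrng. If $\fb'=\fb$, then $h\fb\subset\fb^*h$, and the
involution of $P$ gives the reverse inclusion. So $\fb'\ne\fb$.

Let $v_1,g_1$ be the elements obtained for $q[u]$, where $u\in G(\fb)$.
Then $z=g^{-1}ug_1$ and $y=(uv_1)^{-1}v$ satisfy $cz=y^*c$. Thus
$z\in G(\fb')$, and $q[u][g_1]=q[g][z]$.
\end{proof}

\begin{lem}\label{lem:even}
If $\fb$ is adapted but not even, there is a descent step.
\end{lem}

\begin{proof}
The group
\[
M=\{q'\in Q\mid\rho(q')\fb\subset h\fb\}\big/\tau(h\fb)
\]
is an invariant. The subgroup $h\fb$ is stable under the involution and
under both actions of $\fb$. So the addition rule shows that
$q'\cdot b=q'[b]$ makes $M$ a right $\fb$-module, and that
$q'[1+b]=q'+q'\cdot b$ in~$M$.

By Corollary~\ref{cor:rng}, with $\fa=0$, we find $g\in G(\fb)$ such
that the class $\mu\in M$ of $q[g]$ is an invariant. Put
$\fb'=\{b\in\fb\mid\mu\cdot b=0\}$. This is a subrng, and it is proper
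because $\fb$ is not even. If two members of the orbit of $q$ both have
class $\mu$, then every element of $G(\fb)$ carrying one to the other
lies in $G(\fb')$.
\end{proof}

\subsection{Witt's theorem and the even case}
Suppose that $\fb$ is even and not nilpotent, and put $\fn=\rad\fb$. In
terms of $\fb$, fix a primitive idempotent $e\in\fb$. To do so, apply
Theorem~\ref{thm:ronyai} after adjoining an identity, and lift a
diagonal matrix unit of $\fb/\fn$ by iterating $x\mapsto3x^2-2x^3$. The
ring $D=e\fb e$ is local, with maximal ideal $\fm=e\fn e$ and residue
field~$K$, say.

Call $x\in\fb e$ \emph{primitive} if $x\notin\fn$. This is equivalent
to $e\fb x=D$. For primitive $x$, the elements $b\in e\fb$ with
$bx\in\fm$ form a proper subgroup. A group is not the union of two
proper subgroups. Hence, for primitive $x$ and $y$, we can find
\begin{equation}\label{equ:both}
b\in e\fb\qquad\text{with}\qquad bx,\ by\in D^\times.
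\end{equation}

The rule $a^*h=ha^\dg$ defines an involution $\dg$ of the ring $C$. It
depends on $q$, and it preserves $\fb$ and therefore $\fn$. Writing
$\tau_h(c)=\tau(hc)$, we have
\begin{equation}\label{equ:rules}
\begin{gathered}
q[a+b]=q[a]+q[b]+\tau_h(a^\dg b),\qquad\rho(q[a])=ha^\dg a,\\
\tau_h(c^\dg)=\tau_h(c),\qquad\tau_h(c)[a]=\tau_h(a^\dg ca).
\end{gathered}
\end{equation}
In particular, if $e'\in\fb$ is an idempotent and $x\in\fb e'$, then
evenness gives $q[x]=q[x][e']\in\tau_h(e'^\dg\fb e')$.

The next lemma is a case of Witt's theorem. Versions for semilocal and
semiperfect rings are due to Reiter \cite{Re} and First \cite{Fi}. As
our setting differs from theirs, we give a direct proof, using
isometries of the shape introduced by Wall \cite{Wa}.

\begin{lem}\label{lem:witt}
Let $x,y\in\fb e$ be primitive, with $q[x]=q[y]$. Then there is
$s\in G(\fb)$ with $q[s]=q$ and $sx=y$.
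\end{lem}

\begin{proof}
Put $e_1=e$, $v_1=x-y$ and $c_{11}=v_1^\dg x$. Expanding
$q[x]=q[v_1+y]$ gives $q[v_1]=-\tau_h(y^\dg v_1)$. As
$x^\dg x=y^\dg y$, we have $-y^\dg v_1=c_{11}$. So
$q[v_1]=\tau_h(c_{11})$.

If $c_{11}\notin\fn$, let $v=(v_1)$ and $c=(c_{11})$. If
$c_{11}\in\fn$, choose $b$ as in \eqref{equ:both}, put $e_2=e^\dg$ and
$v_2=b^\dg$, and choose $c_{22}\in e_2^\dg\fb e_2$ with
$q[v_2]=\tau_h(c_{22})$. In this case let
\[
v=(v_1,v_2),\qquad
c=\begin{pmatrix}c_{11}&-(by)^\dg\\ bx&c_{22}\end{pmatrix},
\]
and note that $v_1^\dg v_2=c_{12}+c_{21}^\dg$.

In both cases $c_{ij}\in e_i^\dg\fb e_j$, the first column of $c$ is
$v^\dg x$, and \eqref{equ:rules} gives
\begin{equation}\label{equ:gram}
q[va]=\tau_h(a^\dg ca)\qquad\text{for every column $a$ over $C$.}
\end{equation}
Moreover there is a matrix $d$, with $d_{ij}\in e_i\fb e_j^\dg$, such
that $dc=\operatorname{diag}(e_i)$ and
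$cd=\operatorname{diag}(e_i^\dg)$. In the first case this holds because
$e$ and $e^\dg$ are primitive idempotents. In the second it holds
because $c_{21}$ is a unit of $D$ and $c_{12}-c_{11}c_{21}^{-1}c_{22}$
is a unit of~$D^\dg$.

Put $a=-dv^\dg$ and $s=1+va\in1+\fb$. Then $a^\dg ca=-(va)^\dg$, so
\eqref{equ:gram} yields
\[
q[s]=q+\tau_h(a^\dg ca)+\tau_h(va)=q.
\]
Applying $\rho$ gives $s^\dg s=1$, so $s$ is a unit. Finally
$sx=x-vdv^\dg x=x-v_1=y$.
\end{proof}

\begin{lem}\label{lem:value}
An f-algorithm finds a primitive $x\in\fb e$ such that $q[x]$ is an
invariant.
\end{lem}

\begin{proof}
The subgroups
\[
P_0=e^*(h\fb)e=h\,e^\dg\fb e,\qquad P_1=e^*(h\fb)\fn e=h\,e^\dg\fn e
\]
are invariants, and are stable under the involution. Put $L=P_0/P_1$
and $N=\tau(P_0)/\tau(P_1)$. By \eqref{equ:rules}, the map
$x\mapsto q[x]$ induces a map $\varphi\colon Y\to N$ on the $K$-vector
space $Y=\fb e/\fb e\fm$. We first find a primitive $x$ such that
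$\varphi(x)$ is an invariant. If $N=0$, take $x=e$.

Suppose that $N\ne0$. Then $L\cong e^\dg\fb e/e^\dg\fn e$ is a
one-dimensional right $K$-vector space. Hence $k^*\xi=\xi\sigma(k)$ for
$\xi\in L$ and $k\in K$, where $\sigma$ is an automorphism of $K$. The
involution of $L$ is $\sigma$-semilinear, so $\sigma^2=1$. Let $F$ be
the fixed field of $\sigma$. The kernel of the surjection
$\bar\tau\colon L\to N$ is stable under
$\xi\mapsto k^*\xi k=\xi\sigma(k)k$. The elements $\sigma(k)k$ generate
$F$ additively, so this kernel is an $F$-subspace. It contains every
$\xi-\xi^*$, and so is non-zero if $\sigma\ne1$. Thus $N$ is a
one-dimensional $F$-vector space. In terms of $\fb$ and $h\fb$, fix an
identification $N\cong F$.

Now $\varphi$ is a quadratic form over $F$, with polar form
$(x,y)\mapsto\bar\tau(hx^\dg y)$. Elements of $\fn e$ lie in the
radical of this form. Primitive elements $x$ do not, because
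$x^\dg\fb e=e^\dg\fb e$. The set of values of $\varphi$ on primitive
elements is an invariant, since $G(\fb)$ permutes these elements. So
Lemma~\ref{lem:quadric} provides the required~$x$.

In both cases let $\eta$ be the reduced representative of the coset
$q[x]+\tau(P_1)$. It is an invariant, and it remains to adjust $x$ so
that $q[x]=\eta$. Suppose that $\eta-q[x]=\tau_h(n)$, with
$n\in e^\dg\fn^je$ and $j\ge1$. Choose $b\in e\fb$ with $bx=e$, and use
evenness to write $q[b^\dg]=\tau_h(t)$ with $t\in\fb$. Then $x+b^\dg n$
is primitive, and
\[
q[x+b^\dg n]=q[x]+\tau_h(n)+\tau_h(n^\dg tn)=\eta+\tau_h(n^\dg tn).
\]
As $n^\dg tn\in e^\dg\fn^{2j}e$ and $\fn$ is nilpotent, iteration
completes the proof.
\end{proof}

\begin{prop}\label{pro:split}
If $\fb$ is even and not nilpotent, there is a descent step.
\end{prop}

\begin{proof}
Take $x$ from Lemma~\ref{lem:value}. By \eqref{equ:both} we find
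$b\in e\fb$ with $be=e$ and $bx\in D^\times$. Put $g=1+(x-e)b$. This is
a unit, because $1+b(x-e)=1-e+bx$ is one, and $ge=x$. Let
\[
\fb'=\{a\in\fb\mid ae=0\}.
\]
This subrng depends only on $\fb$, and it does not contain~$e$.

Let $g_1$ be the element obtained for $q[u]$, where $u\in G(\fb)$. Then
$ge$ and $ug_1e$ are primitive, and $q[ge]=q[ug_1e]$. By
Lemma~\ref{lem:witt} there is $s\in G(\fb)$ with $q[s]=q$ and
$sug_1e=ge$. The element $z=g^{-1}sug_1$ satisfies $ze=e$, so it lies
in $G(\fb')$. Finally $q[g][z]=q[u][g_1]$.
\end{proof}

\subsection{The nilpotent case and the proof of Theorem~\ref{thm:F}}
The last ingredient is the standard orbit algorithm for unipotent
groups, due to Schwingel; cf.\ \cite{ELO}. We recall it in the form
that we need.

\begin{lem}\label{lem:nil}
If $\fb$ is nilpotent, an f-algorithm canonises the action of $G(\fb)$
on~$Q$.
\end{lem}

\begin{proof}
Call $g_1,\dots,g_l$ a \emph{base} of a $p$-group if it generates the
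group, and if $\langle g_{i+1},\dots,g_l\rangle$ has index $p$ in
$\langle g_i,\dots,g_l\rangle$ for all $i$. We obtain a base of
$G=1+\fb$ by refining the chain $\fb\supset\fb^2\supset\cdots$. The
$p$-group $G$ acts nilpotently on the $p$-group $Q$. By refining
$Q\supset[Q,G]\supset\cdots$, we fix in terms of $\fb$ a chain of
$G$-stable subgroups $Q=Q_0\supset\dots\supset Q_m=0$ with quotients of
order $p$. The group $G$ acts trivially on these quotients.

Suppose that $q$ has been moved within its orbit so that $q+Q_j$ is an
invariant, and that we know a base $g_1,\dots,g_l$ of the stabiliser
$H$ of this coset. Then $H$ acts on $(q+Q_j)/Q_{j+1}$ by translations,
through the homomorphism $\chi(u)=q[u]-q+Q_{j+1}$. If $\chi=0$, then
$q+Q_{j+1}$ is an invariant, with stabiliser $H$. Otherwise let $t$ be
maximal with $\chi(g_t)\ne0$. A power of $g_t$ moves $q$ into the coset
of $Q_{j+1}$ which contains the reduced representative of $q+Q_j$. The
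new stabiliser is $\ker\chi$. It has the base
$(g_ig_t^{-n_i})_{i\ne t}$, where $0\le n_i<p$ and
$\chi(g_i)=n_i\chi(g_t)$. After $m$ rounds, $q$ itself is an invariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:F}]
By Lemma~\ref{lem:unimod} we may assume that $q$ is unimodular, over a
ring $C$. Start with $\fb=C$. While $\fb$ is not nilpotent, exactly one
of Lemma~\ref{lem:adapt}, Lemma~\ref{lem:even} and
Proposition~\ref{pro:split} applies, and which one applies is an
invariant. Replace $(\fb,q)$ by the resulting pair $(\fb',q[g])$. By
induction, the current $\fb$ and the current $G(\fb)$-orbit depend only
on the original $C^\times$-orbit. After at most $\log_2|C|$ steps $\fb$
is nilpotent, and Lemma~\ref{lem:nil} completes the computation. Every
step works with subquotients of $C$, $P$ and $Q$, so the total running
time is polynomial.
\end{proof}

\section{Applications to matrices and forms}\label{sec:appl}

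\subsection{Similarity}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For tuples of matrices or endomorphisms, apply Theorem~\ref{thm:E} with
$R=\Mat_n(\Lambda)$ or $R=\End(M)$, and $W=R^r$.

Let $U_1,\dots,U_r$ be subgroups of $M$. Let $U_i^0$ be the product of
cyclic groups with the same invariant factors as $U_i$, and choose an
embedding $\iota_i\colon U_i^0\to M$ with image $U_i$. Apply
Theorem~\ref{thm:E} to $(\iota_i)_i$, with
$R=\End(M)\times\prod_i\End(U_i^0)$ and $W=\bigoplus_i\Hom(U_i^0,M)$.
If $g$ is the first component of the unit returned, then the $gU_i$ are
the images of the canonical embeddings. They therefore depend only on
the orbit of $(U_i)_i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
(1) We define canonical forms $\kappa_k$ modulo $p^k$ recursively,
taking $\kappa_1$ from Theorem~\ref{thm:A}. Given $A$ modulo $p^{k+1}$,
first conjugate it so that $A\equiv\kappa_k(A)\bmod p^k$. Let $S$ be
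the subring of $\Mat_n(\Z/p^{k+1}\Z)$ consisting of the matrices which
commute with $\kappa_k(A)$ modulo $p^k$. Both $S$ and the
$S^\times$-orbit of $A$ depend only on the similarity class of $A$. Let
$\kappa_{k+1}(A)$ be the point of this orbit selected by
Theorem~\ref{thm:E}. It reduces to $\kappa_k(A)$. The limit $\kappa(A)$
is similar to $A$, because $\GL_n(\Z_p)$ is compact.

(2) Let $k=k_p(A)$ be the least positive integer which exceeds the
$p$-adic valuations of all non-zero elementary divisors of the map
$Y\mapsto YA-AY$ on $\Mat_n(\Z)$. It depends only on the class of $A$
over $\Z_p$. We use the following observation; cf.\ \cite{Gu}. If $B$
is similar to $A$ over $\Q$ and also modulo $p^k$, then it is similar
to $A$ over $\Z_p$. Indeed, we may conjugate over $\Z_p$ and assume
that $B\equiv A\bmod p^k$. The maps $Y\mapsto YA-BY$ and
$Y\mapsto YA-AY$ have the same rank and agree modulo $p^k$. So they
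have the same elementary divisors over $\Z_p$. The first map sends $1$
to a multiple of $p^k$. Hence its kernel contains a matrix congruent to
$1$ modulo~$p$.

Compute the rational normal form $A_0\in\Mat_n(\Z)$ of $A$, and a
non-singular integer matrix $X$ with $XA=A_0X$. This takes polynomial
time \cite{KKS,CIK}. The symbol of $A$ consists of $A_0$ and the
triples $(p,k,\kappa_k(A))$, with $k=k_p(A)$, for those primes $p$ at
which $A$ is not similar to $A_0$ over $\Z_p$. These primes divide
$\det X$, and by the observation they are recognised by the condition
$\kappa_k(A)\ne\kappa_k(A_0)$. Again by the observation, two matrices
have the same symbol precisely if they are similar over every~$\Z_p$.
This is equivalent to similarity modulo every positive integer.
\end{proof}

\subsection{Congruence}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Part (1) is Theorem~\ref{thm:F} for direct sums of the form modules in
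Example~\ref{exa:forms}.

For (2), let $H$ be the stabiliser of a system $q_0$, and let
$w\in\Mat_n(\Lambda)^r$. By Theorem~\ref{thm:A}, find $g_1$ such that
$c=g_1^{-1}wg_1$ is canonical. Let $S$ be the ring centralising $c$.
The $S^\times$-orbit of $q_0[g_1]$ depends only on the $H$-orbit of
$w$. So Theorem~\ref{thm:F}, applied over $S$, gives $g_2\in S^\times$
such that $q_1=q_0[g_1g_2]$ depends only on the $H$-orbit of $w$. Using
part (1), fix in terms of $q_0$ and $q_1$ an element $g_3$ with
$q_1[g_3]=q_0$. Then $g=g_1g_2g_3$ lies in $H$, and
$g^{-1}wg=g_3^{-1}cg_3$ is canonical.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
When the only prime involved is $2$, an f-algorithm runs in
deterministic polynomial time without an oracle. For bilinear forms we
compare the canonical forms given by Theorem~\ref{thm:C}. For
polynomials, homogenise to degree $2$ with a new variable $t_0$, and
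add the linear form $t_0$ to the system. The invertible linear
substitutions which fix $t_0$ correspond exactly to the invertible
affine substitutions of the original variables.
\end{proof}

\end{document}
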